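\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{NP}{Naimark's problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cstar}{$\mathrm{C}^\ast$}
\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\CH}{\textsf{CH}}
\DeclareMathOperator{\Aff}{Aff}
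\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\phi}{\varphi}

\title[Trace spaces without diamond]{Trace spaces of counterexamples to Naimark's problem without diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Counterexamples to Naimark's problem are the non-elementary \cstar-algebras whose irreducible representations are all equivalent. Assuming diamond, Vaccaro realized every metrizable Choquet simplex as the trace space of such an algebra, and he asked about arbitrary simplexes. We prove his theorem in \ZFC, with algebras of the least possible density $2^{\aleph_0}$ which are nuclear, not isomorphic to their opposites, and without outer automorphisms. The continuum hypothesis extends the result to all simplexes of weight $\aleph_1$, and we show that this extension is independent of \ZFC. At weight $\aleph_2$ it is false: we construct a Choquet simplex which is not the trace space of any \cstar-algebra. We also give a counterexample to Naimark's problem with an outer automorphism.
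\end{abstract}

\maketitle

\section{Introduction}

All irreducible representations of the algebra $K(H)$ of compact operators are unitarily equivalent. In 1951 Naimark asked about the converse.

\begin{NP}
If all irreducible representations of a \cstar-algebra $A$ are unitarily equivalent, must $A$ be isomorphic to some $K(H)$?
\end{NP}

Akemann and Weaver \cite{AW} gave a negative answer under Jensen's principle $\diamondsuit$, and they showed that every counterexample has density at least $\cc=2^{\aleph_0}$. Under the same axiom, Farah and Hirshberg \cite{FH} built simple nuclear algebras which have a prescribed countable number of irreducible representations, have no outer automorphisms, and are not isomorphic to their opposites. Still under $\diamondsuit$, Vaccaro \cite{Vac} showed that the trace space of such an algebra can be any metrizable Choquet simplex, and can be nonseparable. Calder\'on and Farah \cite{CF} obtained counterexamples from a weaker hypothesis. In 2026 Tanaka \cite{Tan} constructed a counterexample in \ZFC; it has density $\cc$ and a unique trace. Another \ZFC{} counterexample, with a faithful trace, is given in \cite{OAI}.

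These results leave open whether the trace space can be prescribed in \ZFC. They also leave open the question, raised at the end of \cite{Vac}, whether \emph{every} Choquet simplex is the trace space of a counterexample. The answer depends on the weight of the simplex.

\begin{main}\label{main:1}
\leavevmode
\begin{enumerate}
\item Every metrizable Choquet simplex is the trace space of a nuclear counterexample to Naimark's problem of density $\cc$. So is some nonseparable Choquet simplex.
\item The statement ``every Choquet simplex of weight $\aleph_1$ is the trace space of a counterexample of density $\cc$'' follows from the continuum hypothesis \textup{(\CH)} and is independent of \ZFC.
\item There is a Choquet simplex of weight $\aleph_2$ which is not the trace space of any \cstar-algebra.
\end{enumerate}
\end{main}

Thus, under \CH, the nonempty trace spaces of unital counterexamples of density $\aleph_1$ are exactly the simplexes of weight at most $\aleph_1$. If \CH{} fails there are no counterexamples of that density. The positive assertions of theorem \ref{main:1} come from the case $n=1$ of the next result.

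\begin{main}\label{main:2}
Let $1\le n\le\cc$, and let $X$ be a Choquet simplex satisfying one of the following:
\begin{enumerate}[\quad\upshape(a)]
\item $X$ is metrizable;
\item $X$ is the simplex of probability measures on $L\setminus\N$, where $L$ is a zero-dimensional, first countable compactification of $\N$;
\item \CH{} holds and $X$ has weight at most $\aleph_1$.
\end{enumerate}
Then there is a \cstar-algebra $A$ such that
\begin{enumerate}
\item $A$ is simple, unital, nuclear and of density $\cc$,
\item $A$ is not isomorphic to its opposite,
\item $A$ has exactly $n$ irreducible representations up to unitary equivalence,
\item every automorphism of $A$ is inner,
\item $T(A)$ is affinely homeomorphic to $X$.
\end{enumerate}
\end{main}

Case (b) includes nonseparable simplexes (example \ref{ex}). Since $\diamondsuit$ implies \CH, theorem \ref{main:2} contains \cite[Theorem 2]{Vac}. We are not aware of an earlier \ZFC{} example of a simple nuclear \cstar-algebra not isomorphic to its opposite. The same method answers a second question discussed in \cite{FH} and \cite{Vac}.

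\begin{main}\label{main:3}
Every metrizable Choquet simplex is the trace space of a unital nuclear counterexample to Naimark's problem with an outer automorphism of order two.
\end{main}

Our starting point is Tanaka's construction. He describes pure states of the CAR algebra by decreasing sequences of projections, and he joins two such sequences by a unitary which is a strong sum of partial isometries plus an operator of rank one. The unitaries of section \ref{s:shell} are his, and proposition \ref{bidual} extends his analysis of irreducible representations to the whole bidual. We add a class of possibly nonseparable AF algebras to which the construction applies, and a way of twisting the unitaries which excludes outer automorphisms and anti-automorphisms. Pure states determined by separable subalgebras also play a central role in \cite{OAI}; see \cite[Section 8]{CF} as well. The use of Kuratowski's free set theorem in theorem \ref{main:1}(3) is borrowed from Wehrung \cite{Weh}, who found dimension groups of size $\aleph_2$ that are not $K_0$ of a regular ring.

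Section \ref{s:prelim} collects the background. In section \ref{s:reduce} we reduce theorem \ref{main:2} to a statement about AF algebras, which is proved in sections \ref{s:shell} and \ref{s:aut}. The latter also contains the proof of theorem \ref{main:3}. Section \ref{s:obstr} gives the negative parts of theorem \ref{main:1}, and section \ref{s:final} describes what remains open. Axioms beyond \ZFC{} enter the proofs of the three theorems only through propositions \ref{CH} and \ref{random}.

\section{Preliminaries}\label{s:prelim}

\subsection{\cstar-algebras}
Traces are tracial states, $T(A)$ is the space of traces with the weak* topology, and subalgebras of unital algebras contain the unit. States are extended normally to the bidual without change of notation. A \emph{symmetry} of $A$ is a multiplicative, $*$-preserving bijection of $A$ which is linear or conjugate-linear. A conjugate-linear symmetry exists exactly when $A$ is isomorphic to its opposite. Every symmetry extends to a normal symmetry of $A^{**}$. We use the following results.
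\begin{enumerate}[(R1)]
\item $A$ is nuclear if and only if $A^{**}$ is injective \cite{CE}.
\item An automorphism of a simple unital \cstar-algebra at distance less than $2$ from the identity is inner. Indeed it is the exponential of a $*$-derivation \cite{KR}, and the derivation is inner \cite{Sak}.
\item Let $A$ be unital with $T(A)\neq\emptyset$, let $f$ be a continuous real affine function on $T(A)$, and let $\epsilon>0$. There is a self-adjoint $a\in A$ with $\|a\|\le\|f\|+\epsilon$ and $\tau(a)=f(\tau)$ for all $\tau\in T(A)$ \cite[Section 2]{CP}.
\end{enumerate}
If $A$ is nonunital and $T(A)$ is compact, (R3) holds with $a$ in the unitization: extend $f$ affinely, with value $0$ at the canonical character.

\subsection{Simplexes and AF algebras}
Simplexes are assumed nonempty. We write $\Aff(X)$ for the continuous real affine functions on $X$, and $\Prob(K)$ for the Radon probability measures on a compact space $K$. If $X$ is a Choquet simplex then $\Aff(X)$ has Riesz interpolation, and inverse limits of Choquet simplexes are Choquet simplexes \cite[Chapter 11]{Goo}.

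A \emph{basic} algebra is a separable, simple, unital, infinite-dimensional AF algebra. A basic algebra $D$ has cancellation and \emph{comparison}: if $p,q$ are projections with $\tau(p)<\tau(q)$ for all $\tau\in T(D)$, then $p$ is equivalent to a subprojection of $q$. Its nonzero corners are basic, $T(D)$ is the state space of $K_0(D)$, and $D$ has $\cc$ inequivalent pure states \cite{Gli}. Every countable, simple, noncyclic dimension group with order unit is $K_0$ of a basic algebra, and positive unital maps between such groups lift to unital embeddings \cite{EHS,Ell}.

\subsection{Flags}
A \emph{flag} in a unital \cstar-algebra $B$ is a decreasing sequence of projections $(q_k)_{k\ge0}$, with $q_0=1$, such that exactly one state $\phi$ satisfies $\phi(q_k)=1$ for all $k$. Equivalently, $\inf_kq_k$ is a minimal projection of $B^{**}$. The state $\phi$ is then pure, and we speak of a flag of $\phi$. A flag contained in a subalgebra is a flag of that subalgebra. A decreasing sequence of projections $(r_k)$ is \emph{null} if $\sup_{\tau\in T(B)}\tau(r_k)\to0$. The following facts are standard.

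\begin{lemma}\label{flag}
\leavevmode
\begin{enumerate}
\item If $(q_k)$ is a flag of $\phi$ and $\phi(b^*b)=0$, then $\|bq_k\|\to0$.
\item In a basic algebra every pure state has a flag, and every flag is null.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose states $\rho_k$ with $\rho_k(q_k)=1$ and $\rho_k(b^*b)=\|bq_k\|^2$. Their only cluster point is $\phi$.

(2) Let $\phi$ be pure and $N=\{b:\phi(b^*b)=0\}$. The hereditary subalgebra $N\cap N^*$ has an increasing approximate unit of projections $1-q_k$. A state equal to $1$ on all $q_k$ vanishes on $N+N^*=\ker\phi$, so it is $\phi$. The infimum of any flag lies in a summand $B(H)$ of the bidual with $\dim H=\infty$. All traces vanish on it, and Dini's theorem shows that the flag is null.
\end{proof}

\subsection{Set theory}
We shall need the following statement.
\begin{itemize}
\item[$(*)$] $2^{\aleph_1}>\cc$, and for every Radon probability measure on a compact space of weight at most $\aleph_1$, any $\aleph_1$ conull sets have a common point.
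\end{itemize}
It is consistent with \ZFC. Add $\aleph_2$ random reals to a model of \CH{} and $2^{\aleph_1}\ge\aleph_3$. In the extension $\cc=\aleph_2<2^{\aleph_1}$, and no such measure space is covered by $\aleph_1$ null sets \cite[\S\S524, 552]{Fre}.

\section{Reduction to AF algebras}\label{s:reduce}

\begin{definition}
A unital \cstar-algebra $C$ is \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $C$ has density at most $\cc$ and each separable subset lies in a basic subalgebra,
\item every pure state of $C$ has a flag,
\item some basic subalgebra contains flags of $\cc$ pairwise inequivalent pure states of $C$.
\end{enumerate}
\end{definition}

By (A1), $C$ is simple and nuclear and has a trace. To verify (A2) in the presence of (A1), it suffices to show that each pure state is the only state extending its restriction to some separable subalgebra. Indeed, we may take that subalgebra to be basic. The restriction is then pure, and any flag of it is a flag in $C$.

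The next two sections prove the following.

\begin{theorem}\label{thm:A}
Let $C$ be admissible and $1\le n\le\cc$. There is $A\supseteq C$ satisfying clauses \textup{(1)--(4)} of theorem \ref{main:2} such that the restriction map $T(A)\to T(C)$ is an affine homeomorphism.
\end{theorem}

Granting this, theorem \ref{main:2} only requires an admissible algebra with trace space $X$. Basic algebras are admissible, and they realize every metrizable simplex \cite{Bla}. This settles case (a). Cases (b) and (c) are propositions \ref{goodearl} and \ref{CH}. The first uses the inductive limits of Goodearl \cite{Goo2}.

\begin{proposition}\label{goodearl}
Let $L$ be a zero-dimensional, first countable compactification of $\N=\{1,2,\dots\}$ and let $K=L\setminus\N$. There is an admissible $C$ with $T(C)\cong\Prob(K)$.
\end{proposition}
\begin{proof}
Let $M=\bigotimes_{m\ge1}M_{2^m}(\C)$, let $M^{(m)}$ be the product of the first $m$ factors, and let $g_m$ be a rank one projection in the $m$-th factor. Put $L_m=L\setminus\{1,\dots,m\}$ and $B_m=M^{(m)}\otimes C(L_m)$. Let $C\supseteq M$ be the limit of the embeddings $B_m\to B_{m+1}$ given by
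\[
a\otimes h\mapsto a\otimes(1-g_{m+1})\otimes h|_{L_{m+1}}+h(m+1)\,a\otimes g_{m+1}\otimes1 .
\]
A nonzero element of $B_m$ is nonzero at some integer $l>m$, so its image in $B_l$ vanishes nowhere. Hence $C$ is simple. The same argument applies when $L$ is replaced by a metrizable zero-dimensional compactification of $\N$ which is a quotient of $L$. This gives (A1).

A trace on $C$ is a sequence $\mu_m\in\Prob(L_m)$ with
\[
\mu_m=(1-2^{-m-1})\mu_{m+1}+2^{-m-1}\delta_{m+1}.
\]
These equations determine $\mu_m$ on $\N$. On $K$ they say that $\mu_m|_K=c_m\mu$ for a single, arbitrary $\mu\in\Prob(K)$, where $c_m=\prod_{l>m}(1-2^{-l})>0$. Thus $T(C)\cong\Prob(K)$.

Let $r_m=\prod_{l>m}(1-g_l)\in M^{**}$ and $r=\sup_m r_m$. The projection $r_m$ commutes with $B_m$. For $h\in C(L)$ let $h^{(m)}=1\otimes h|_{L_m}\in B_m$. The formula for the embeddings gives
\[
h^{(m)}(1-r_m)\in M^{**},\qquad h^{(m)}r_m=h^{(l)}r_m\quad(l\ge m).
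\]
So $h^{(m)}r_m$, which commutes with $B_m$, converges strongly to a central element $\zeta(h)$ of $C^{**}$. The map $\zeta$ is a $*$-homomorphism with $\zeta(1)=r$, and
\begin{equation}\label{eq:zeta}
h^{(m)}\in\zeta(h)r_m+M^{**}.
\end{equation}
In particular, irreducible representations of $C$ are irreducible on $M$.

Let $\psi$ be a pure state of $C$. If $\psi(r)=0$, then \eqref{eq:zeta} shows that $\psi$ is the only extension of $\psi|_M$. Otherwise $\psi\circ\zeta$ is evaluation at a point $y\in L$. Choose $h\ge0$ in $C(L)$ vanishing exactly at $y$, and let $\rho$ be a state agreeing with $\psi$ on the separable algebra generated by $M$ and the $h^{(m)}$. Then $\rho(r)=1$ and $\rho(\zeta(h))=0$, so $\rho\circ\zeta$ is also evaluation at $y$. Hence $\zeta(C(L))$ lies in the multiplicative domain of $\rho$, and $\rho=\psi$ by \eqref{eq:zeta}. This proves (A2).

Finally, $M$ has $\cc$ inequivalent pure product states equal to $1$ on $g_m$ for all even $m$. They vanish on $r$, so they extend uniquely to $C$. The extensions are inequivalent, since their GNS representations are irreducible on $M$. This proves (A3).
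\end{proof}

\begin{example}\label{ex}
Identify $\N$ with the binary tree, and let $L$ be the Stone space of the Boolean algebra generated by the cones and the infinite branches. A free ultrafilter contains the cones along exactly one branch $b$, and it is generated by these cones together with either $b$ or its complement. So $L$ is first countable. Each branch gives an isolated point $x$ of $K=L\setminus\N$. The $\cc$ open sets $\{\mu:\mu(\{x\})>1/2\}$ are disjoint, hence $\Prob(K)$ is nonseparable.
\end{example}

For case (c) we need to enlarge a basic algebra without creating new extensions of certain states.

\begin{lemma}\label{protect}
Let $D\subseteq E$ be basic algebras and let $\mathcal R$ be a countable set of null sequences in $D$. There is a unital embedding $\iota:D\to E$, inducing the same map on $K_0$ as the inclusion, such that for each $(r_k)\in\mathcal R$ the projection $r=\inf_k\iota(r_k)\in E^{**}$ satisfies
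\[
rEr\subseteq\overline{r\iota(D)r}\qquad\text{(norm closure)}.
\]
\end{lemma}
\begin{proof}
Write $D=\overline{\bigcup_m F_m}$ with $F_m$ increasing and finite-dimensional. We first describe one step. Fix $F=F_m$, a sequence $(r_k)\in\mathcal R$, a contraction $x\in E$ and $0<\epsilon<1$. Let $e^a_{ij}$ be matrix units for $F$, with $a$ indexing the simple summands. Choose a finite-dimensional $G$ with $F\subseteq G\subseteq E$ and a contraction $y\in G$ with $\|x-y\|<\epsilon$.

For each $a$ let $g'_a\le e^a_{11}$ be a minimal projection of $G$, and let $c_a$ be its central support in $G$. The algebra $c_a(G'\cap E)\cong g'_aEg'_a$ is basic, so we can find pairwise orthogonal nonzero projections $h_a\in c_a(G'\cap E)$. Then $g_a=g'_ah_a$ is nonzero, $g_aGg_a=\C g_a$, and $g_aGg_b=0$ for $a\ne b$. Therefore
\[
g=\sum_{a,i}e^a_{i1}g_ae^a_{1i}
\]
commutes with $F$ and $gGg=gF$. As $F\to gF$ is injective, $gyg=gy'$ for a contraction $y'\in F$.

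Let $\delta>0$ be the minimum of $\tau(g_a)$ over all $a$ and all $\tau\in T(E)$. Choose $k$ with $\tau(r_k)<\delta/\dim F$ for all $\tau$. Choose $m'>m$ and a projection $p\in F_{m'}$ with $\|p-r_k\|<\epsilon$. The support $q\in F_{m'}$ of $\sum_{a,i,j}e^a_{ij}pe^a_{ji}$ commutes with $F$, dominates $p$, and satisfies $\tau(q)<\delta$ for all $\tau$. By comparison and cancellation there are unitaries $u_a$ of $e^a_{11}Ee^a_{11}$ with $u_aqe^a_{11}u_a^*\le g_a$. The unitary $u=\sum_{a,i}e^a_{i1}u_ae^a_{1i}$ commutes with $F$, and $uqu^*\le g$.

Let $\iota:D\to E$ be any embedding which agrees with $\Ad u$ on $F_{m'}$, and put $r=\inf_l\iota(r_l)$. Then $\iota(y')=y'$, $\iota(q)(y-y')\iota(q)=0$ and $\|(1-\iota(q))r\|<\epsilon$. Hence
\[
\|r(x-\iota(y'))r\|\le5\epsilon .
\]

Now list the countably many triples $((r_k),x,\epsilon)$ with $x$ in a countable dense subset of the unit ball and $1/\epsilon\in\{2,3,\dots\}$. Treat them one at a time, replacing $D$ by $uDu^*$ and $m$ by $m'$ after each step. The resulting embeddings are unitary conjugates of the inclusion and are eventually constant on each $F_m$. Their pointwise limit is the required $\iota$.
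\end{proof}

\begin{proposition}\label{CH}
Assume \CH. Every Choquet simplex $X$ of weight at most $\aleph_1$ is the trace space of an admissible algebra.
\end{proposition}
\begin{proof}
Let $G\ni1$ be a dense $\Q$-subspace of $\Aff(X)$ of size at most $\aleph_1$, whose positive elements are $0$ and the strictly positive functions. By density and interpolation in $\Aff(X)$, $G$ is a simple dimension group, and its state space is $X$. Write $G$ as the union of a continuous increasing chain $(G_\alpha)_{\alpha<\omega_1}$ of countable $\Q$-subspaces with interpolation, with $G_0=\Q$.

We build a continuous chain of basic algebras $C_\alpha$ with $K_0(C_\alpha)=G_\alpha$. Once $C_\alpha$ is defined, we use \CH{} to list its null sequences as $\mathbf r^{\alpha,\xi}$, $\xi<\omega_1$. Start with $C_0=\mathcal Q\otimes\mathcal Q$, where $\mathcal Q$ is the universal UHF algebra, and with $\mathbf r^{0,0}=(p_k\otimes1)$, where $(p_k)$ is a flag of a pure state $\chi$ of $\mathcal Q$. Given $C_\gamma$, lift $G_\gamma\subseteq G_{\gamma+1}$ to an embedding $C_\gamma\to C_{\gamma+1}$ and modify it by lemma \ref{protect}, applied to all $\mathbf r^{\alpha,\xi}$ with $\alpha,\xi\le\gamma$. The union $C$ satisfies (A1), and $T(C)$ is the state space $X$ of $G$.

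If $r$ is the infimum of $\mathbf r^{\alpha,\xi}$ and $\gamma=\max\{\alpha,\xi\}$, transfinite induction gives
\begin{equation}\label{eq:protect}
rCr\subseteq\overline{rC_\gamma r}.
\end{equation}
Thus a state $\psi$ of $C$ with $\psi(r)=1$ is the only extension of $\psi|_{C_\gamma}$. A pure state of the union of a continuous $\omega_1$-chain of separable algebras has pure restriction to some member of the chain \cite[Lemma 4]{AW}. By lemma \ref{flag} that restriction has a flag, which is one of the $\mathbf r^{\alpha,\xi}$. This proves (A2).

Apply \eqref{eq:protect} to $\mathbf r^{0,0}$. For each pure state $\psi$ of $\mathcal Q$, the state $\chi\otimes\psi$ extends uniquely to $C$, so it has a flag for $C$ inside $C_0$. If $\psi,\psi'$ are inequivalent, the corresponding supports $s,s'\le r$ satisfy $sCs'\subseteq\overline{sC_0s'}=0$. Hence the extensions are inequivalent, and (A3) holds.
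\end{proof}

\section{Shell unitaries}\label{s:shell}

Here we prove theorem \ref{thm:A} except for the clauses on automorphisms and the opposite algebra. Following \cite{Tan}, the differences of consecutive projections in a flag are called \emph{shells}.

\begin{lemma}\label{shell}
Let $(p_k)$ and $(q_k)$ be flags in a basic algebra $D$. There are partial isometries $w_k\in D$ with orthogonal ranges such that $w_k^*w_k=p_k-p_{k+1}$ and $\sum_kw_kw_k^*=1-\inf_kq_k$ in $D^{**}$.
\end{lemma}
\begin{proof}
Both flags are null, and the traces of a nonzero projection are bounded away from $0$. So there are $0=k_0<k_1<\cdots$ and $0=m_0<m_1<\cdots$ with
\[
\tau(q_{m_{l+1}})<\tau(p_{k_{l+1}})<\tau(q_{m_l})\qquad(\tau\in T(D),\ l\ge0).
\]
By comparison there is a projection $q'_{l+1}$ equivalent to $p_{k_{l+1}}$ with $q_{m_{l+1}}\le q'_{l+1}\le q_{m_l}$. Put $q'_0=1$. The $q'_l$ decrease to $\inf_kq_k$. By cancellation there are $y_l\in D$ with $y_l^*y_l=p_{k_l}-p_{k_{l+1}}$ and $y_ly_l^*=q'_l-q'_{l+1}$. Take $w_k=y_l(p_k-p_{k+1})$ for $k_l\le k<k_{l+1}$.
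\end{proof}

Fix an admissible $C$, a basic subalgebra $D$ as in (A3), and $1\le n\le\cc$. Let $J$ be the set of equivalence classes of pure states of $C$, and let $J_D\subseteq J$ consist of the classes with a member having a flag in $D$. Then $|J|=|J_D|=\cc$. Fix an element $0\in J_D$ and a set $I\subseteq J\setminus\{0\}$ with
\[
|I\cap J_D|=\cc,\qquad|J\setminus I|=n.
\]
For $j\in J$ choose a state $\phi_j\in j$ and a flag of $\phi_j$, lying in $D$ when $j\in J_D$. Let $s_j\in C^{**}$ be the infimum of this flag, and let $H_j$ and $\xi_j$ be the GNS space and vector of $\phi_j$. The atomic part of $C^{**}$ is $zC^{**}=\prod_jB(H_j)$, and $s_j$ is the projection onto $\C\xi_j$. The algebra $\cN=(1-z)C^{**}$ has no minimal projections. It is nonzero because $C$ has a trace.

Denote the flag of $\phi_0$ by $\mathbf p=(p_k)$. After deleting repetitions, the shells $e_k=p_k-p_{k+1}$ are nonzero. For $j\in I$, apply lemma \ref{shell} to $\mathbf p$ and the flag of $\phi_j$, in a basic subalgebra containing both; we use $D$ when $j\in J_D$. We obtain $w_{j,k}\in C$ such that $v_j=\sum_kw_{j,k}\in C^{**}$ satisfies
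\[
v_je_k=w_{j,k},\qquad v_j^*v_j=1-s_0,\qquad v_jv_j^*=1-s_j.
\]
Let $H_*=\bigoplus_{j\in I\cup\{0\}}H_j$, let $z_*\in C^{**}$ be the corresponding central projection, and put
\[
\cM=(1-z_*)C^{**}\oplus B(H_*)=\cN\oplus B(H_*)\oplus\prod_{j\in J\setminus(I\cup\{0\})}B(H_j).
\]
It contains $C^{**}$ as a von Neumann subalgebra. If $\xi_j\xi_0^*$ denotes the rank one partial isometry taking $\xi_0$ to $\xi_j$, then $V_j=v_j+\xi_j\xi_0^*$ is a unitary of $\cM$.

A \emph{twist} is a unitary $f=s_0+\sum_kf_k\in C^{**}$, where each $f_k$ is a unitary of $e_kCe_k$. Let $\cF$ be the group of twists. For a function $t:I\to\cF$ define
\[
A_t=\mathrm C^*\bigl(C,\ V_jt(j):j\in I\bigr)\subseteq\cM .
\]

\begin{proposition}\label{bidual}
For every $t$, the inclusion $A_t\subseteq\cM$ extends to an isomorphism $A_t^{**}\cong\cM$.
\end{proposition}
\begin{proof}
Write $U_j=V_jt(j)=v_jt(j)+\xi_j\xi_0^*$. The weak closure of $A_t$ contains $C^{**}$ and all $U_js_0=\xi_j\xi_0^*$, so it is $\cM$. It remains to extend an arbitrary unital representation $\pi:A_t\to B(K)$ to a normal representation of $\cM$.

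Let $\bar\pi$ be the normal extension of $\pi|_C$ to $C^{**}$. The elements $U_je_k=w_{j,k}t(j)_k$ belong to $C$. Applying $\pi$ and summing over $k$ gives
\[
\pi(U_j)=\bar\pi(v_jt(j))+T_j,\qquad\text{where }T_j=\pi(U_j)\bar\pi(s_0).
\]
Since $\pi(U_j)$ is unitary, $T_j^*T_j=\bar\pi(s_0)$ and $T_jT_j^*=\bar\pi(s_j)$. Put $T_0=\bar\pi(s_0)$ and $K_0=T_0K$. For $a\in C$ we have $s_ias_j=\delta_{ij}\phi_j(a)s_j$. Therefore
\[
W(a\xi_j\otimes\kappa)=\pi(a)T_j\kappa\qquad(a\in C,\ j\in I\cup\{0\},\ \kappa\in K_0)
\]
defines an isometry $W:H_*\otimes K_0\to K$. Its range is the closed span of the spaces $\pi(C)\bar\pi(s_j)K$, which is $\bar\pi(z_*)K$. It intertwines $x\otimes1$ with $\bar\pi(x)$ for $x\in C^{**}$. It also intertwines $\xi_j\xi_0^*\otimes1$ with $T_j$, because
\[
T_jW(a\xi_i\otimes\kappa)=T_j\bar\pi(s_0as_i)T_i\kappa=\delta_{i0}\phi_0(a)T_j\kappa .
\]
Hence $x\mapsto\bar\pi((1-z_*)x)+W(z_*x\otimes1)W^*$ is a normal representation of $\cM$ extending $\pi$.
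\end{proof}

\begin{proposition}\label{properties}
Each $A_t$ is simple, unital, nuclear and of density $\cc$. It has exactly $n$ classes of irreducible representations, and restriction is an affine homeomorphism from $T(A_t)$ onto $T(C)$.
\end{proposition}
\begin{proof}
Since $C$ is nuclear, $\cM$ is injective, so $A_t$ is nuclear by (R1). The classes of irreducible representations correspond to the $n$ type I factor summands of $\cM$. These summands are infinite-dimensional. Thus the normal traces of $\cM$, like those of $C^{**}$, are exactly the normal traces of $\cN$. Restriction is therefore a continuous affine bijection between the compact spaces $T(A_t)$ and $T(C)$. The algebra $A_t$ is generated by $\cc$ elements and acts irreducibly on $H_*$, which has dimension at least $\cc$. So its density is $\cc$.

Each $s_j$ is minimal in $\cM$, so the flag of $\phi_j$ is also a flag in $A_t$, of the vector state of $\xi_j$. Let $\mathcal I$ be a proper closed ideal of $A_t$. As $C$ is simple, the projections of this flag are nonzero modulo $\mathcal I$. By compactness some state vanishing on $\mathcal I$ is equal to $1$ on all of them. It must be the vector state of $\xi_j$. Hence every irreducible representation annihilates $\mathcal I$, and $\mathcal I=0$.
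\end{proof}

\section{Automorphisms and anti-automorphisms}\label{s:aut}

We keep the notation of section \ref{s:shell} and choose $t$ so that every symmetry of $A_t$ is an inner automorphism. Symmetries of $A_t$ are extended normally to $\cM$, where they fix $z$.

For $x\in\cM$ put $\|x\|_\cN=\|(1-z)x\|$. By simplicity this is the usual norm on each $A_t$. Given a decreasing sequence of projections $\mathbf q=(q_k)$, write
\[
x\approx_{\mathbf q}y\quad\text{if}\quad\|(x-\lambda y)q_k\|_\cN\to0\ \text{ for some }\lambda\in\T .
\]
This equivalence relation is preserved by left multiplication, and by right multiplication by elements commuting with all $q_k$. Lemma \ref{flag}(1) shows that two flags of the same state of $A_t$ define the same relation. It also gives the following.
\begin{itemize}
\item[$(\dagger)$] Let $\mathbf q$ be a flag in $A_t$ and let $\eta$ be a unit vector in the range of $\inf_k q_k$. If $x,y\in A_t$ and $x\eta\in\T y\eta$, then $x\approx_{\mathbf q}y$.
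\end{itemize}
We abbreviate $\approx_{\mathbf p}$ to $\approx$.

\begin{lemma}\label{diag}
There is $t:I\to\cF$ such that every symmetry $\theta$ of $A_t$ satisfies:
\begin{enumerate}
\item $\theta(s_0)\in B(H_*)$;
\item if $\theta(s_0)=s_0$, then $\theta(f)\approx f$ for all $f\in\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the algebras $A_t$ lie in the \cstar-algebra $\mathcal B$ generated by $C$, $\cF$ and the $V_j$, which has cardinality $\cc$. List as $\beta_\alpha$, $\alpha<\cc$, all continuous maps from separable subalgebras of $C$ into $\mathcal B$. Say that a partial function $t'$ from $I$ to $\cF$ \emph{excludes} $\beta_\alpha$ if there is no total $t''\supseteq t'$ for which $\beta_\alpha$ extends to a symmetry of $A_{t''}$.

Define increasing partial functions $t_\alpha$, starting from $t_0=\emptyset$ and taking unions at limits. If some extension of $t_\alpha$ by countably many values excludes $\beta_\alpha$, let $t_{\alpha+1}$ be such an extension. Otherwise let $t_{\alpha+1}=t_\alpha$. The domain of each $t_\alpha$ has size less than $\cc$. Let $t$ be a total function extending all $t_\alpha$.

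Fix a symmetry $\theta$ of $A_t$ and $f\in\cF$. Let $D'$ be generated by $D$ and the $f_k$, and let $\beta_\alpha=\theta|_{D'}$. Since $t\supseteq t_{\alpha+1}$, no extension of $t_\alpha$ by countably many values excludes $\beta_\alpha$.

For each $j$ let $\eta_j$ be a unit vector in the range of the minimal projection $\theta(s_j)$. The separable algebra $\theta(D)$ lies in the algebra generated by $C$ and countably many of the $V_it(i)$. Thus all but countably many $H_j$ reduce $\theta(D)$ and are orthogonal to $\eta_0$. Choose such a $j$ in $I\cap J_D$ and outside the domain of $t_\alpha$. As $\theta(s_j)$ is in the weak closure of $\theta(D)$,
\[
\text{either }\eta_j\perp H_j\quad\text{or}\quad\eta_j\in H_j .
\]
Moreover $\eta_0$ and $\eta_j$ belong to the same type I summand of $\cM$, because $s_0$ and $s_j$ are equivalent in $\cM$.

Let $S$ be the countable set of $i\in I\setminus\{j\}$ such that $H_i$ is not orthogonal to both $\eta_0$ and $\eta_j$. Let $B$ be generated by $C$ and the $V_it(i)$ with $i\in S$. For each $g\in\{1,f\}$, extend $t_\alpha$ by $t|_S$ and by the value $g$ at $j$. This extension does not exclude $\beta_\alpha$. So it has a total extension whose algebra $A^g$ carries a symmetry $\theta_g$ extending $\theta|_{D'}$. Note that $A^g$ contains $B$ and $V_jg$, and that its bidual is again $\cM$. By normality, $\theta_g$ and $\theta$ agree on the weak closure of $D'$, which contains $v_j$, $g$, $s_0$ and $s_j$. Consequently the unitary $x_g=\theta_g(V_jg)\in A^g$ satisfies
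\begin{equation}\label{eq:xg}
x_g\eta_0\in\T\eta_j,\qquad(1-z)x_g=(1-z)\theta(v_j)\theta(g).
\end{equation}
Also $\theta(\mathbf p)$ is a flag in $A^g$, with infimum $\theta(s_0)$. Finally, $(1-z)\theta(v_j)$ is a unitary of $\cN$, so $\theta(v_j)$ can be cancelled on the left in the relations below.

\emph{Case 1: $\eta_j\perp H_j$.} The vectors $\eta_0,\eta_j$ lie either in a single $H_i$ or in $H_0\oplus\bigoplus_{i\in S}H_i$. The algebra $B$ acts irreducibly on each of these spaces, so Kadison transitivity gives $y\in B$ with $y\eta_0=\eta_j$. By \eqref{eq:xg} and $(\dagger)$, applied in $A^1$ and in $A^f$,
\[
\theta(v_j)\approx_{\theta(\mathbf p)}y\approx_{\theta(\mathbf p)}\theta(v_j)\theta(f).
\]
Hence $\theta(f)\approx_{\theta(\mathbf p)}1$, and so $f\approx1$. If $\theta(s_0)=s_0$, we conclude that $\theta(f)\approx1\approx f$.

\emph{Case 2: $\eta_j\in H_j$.} Then $\eta_0\in H_*$. Suppose $\theta(s_0)=s_0$, and choose $a\in C$ with $a\xi_j=\eta_j$. The element $aV_jg\in A^g$ sends $\xi_0$ to $\eta_j$. By \eqref{eq:xg} and $(\dagger)$ we have $\theta(v_j)\theta(g)\approx av_jg$ for $g=1$ and $g=f$. Since $f$ commutes with $\mathbf p$,
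\[
\theta(v_j)\theta(f)\approx av_jf\approx\theta(v_j)f,
\]
and again $\theta(f)\approx f$.

This proves (2). For (1), run the argument with $f=s_0+\sum_k(-1)^ke_k$. Then $f\not\approx1$, so case 2 must occur and $\eta_0\in H_*$.
\end{proof}

\begin{lemma}\label{inner}
Let $\theta$ be a symmetry of $A=A_t$ such that $\theta(s_0)=s_0$ and $\theta(f)\approx f$ for all $f\in\cF$. Then $\theta$ is an inner automorphism.
\end{lemma}
\begin{proof}
Let $\delta_k$ be the supremum of $\|\theta(u)-u\|$ over the unitaries $u\in1+e_kCe_k$. We claim that $\delta_k\to0$. Suppose instead that $\delta_k>\delta>0$ for infinitely many $k$.

Both $\mathbf p$ and $\theta(\mathbf p)$ are flags of the vector state of $\xi_0$. By lemma \ref{flag}(1),
\[
\lim_k\|\theta(e_k)(1-p_m)\|=0\ \text{ for each }m,\qquad\lim_m\|\theta(e_k)p_m\|=0\ \text{ for each }k.
\]
So we can choose $m_1\le k_1<m_2\le k_2<\cdots$ with $\delta_{k_l}>\delta$ and
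\begin{equation}\label{eq:sparse}
\|\theta(e_{k_l})(1-E_l)\|<2^{-l},\qquad\text{where }E_l=p_{m_l}-p_{m_{l+1}}\ge e_{k_l}.
\end{equation}
For even $l$ take a unitary $u_l\in1+e_{k_l}Ce_{k_l}$ with $\|\theta(u_l)-u_l\|>\delta$, and for odd $l$ take $u_l=1$. Then $f=1+\sum_l(u_l-1)$ is a twist with $fE_l=u_lE_l$, and
\[
\|(\theta(f)-\theta(u_l))E_l\|\le2\sum_{i\ne l}\|\theta(e_{k_i})E_l\|.
\]
The $i$-th term on the right is at most $2^{-i}$ and tends to $0$ as $l\to\infty$, so the sum tends to $0$. Since $\theta(f)\approx f$, there is $\lambda\in\T$ with $\|(\theta(u_l)-\lambda u_l)E_l\|\to0$. Odd values of $l$ force $\lambda=1$. By \eqref{eq:sparse} we also have $\|(\theta(u_l)-u_l)(1-E_l)\|\le2^{1-l}$. Hence $\|\theta(u_l)-u_l\|\to0$, a contradiction which proves the claim.

Fix $k$ with $\delta_k<\epsilon=1/10$ and put $e=e_k$. Taking $u=1-2e$ gives $\|\theta(e)-e\|\le\epsilon/2$. It follows that $\theta$ moves each unitary of $eCe$ by at most $2\epsilon$. By the Russo--Dye theorem,
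\begin{equation}\label{eq:close}
\|\theta(x)-x\|\le2\epsilon\|x\|
\end{equation}
for $x\in eCe$. The choice $x=ie$ shows that $\theta$ is linear. The image of $C$ is weakly dense in $\cN$, on which $\theta$ is normal. By Kaplansky's theorem \eqref{eq:close} holds on $e\cN e$, and therefore on $eAe$.

Choose a unitary $w\in A$ with $\|w-1\|\le\epsilon$ and $w\theta(e)w^*=e$. The restriction of $\Ad w\circ\theta$ to $eAe$ is an automorphism within $4\epsilon$ of the identity, so it is inner by (R2). After composing with an inner automorphism we may thus assume that $\theta$ is the identity on $eAe$. By simplicity, $1=\sum_{i=1}^mx_i^*x_i$ with $x_i\in eA$. Put $u=\sum_i\theta(x_i)^*x_i$. Since $\theta$ fixes $x_iax_l^*$ for every $a\in A$, we get $u^*u=uu^*=1$ and
\[
ua=\sum_{i,l}\theta(x_i)^*\,x_iax_l^*\,x_l=\sum_{i,l}\theta(x_i^*x_iax_l^*)x_l=\theta(a)u.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
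Take $t$ from lemma \ref{diag} and let $A=A_t$. Let $\theta$ be a symmetry of $A$. By lemma \ref{diag}(1) and Kadison transitivity, we can compose $\theta$ with an inner automorphism so that it fixes $s_0$. By lemmas \ref{diag}(2) and \ref{inner} it is then an inner automorphism. In particular $A$ has no conjugate-linear symmetry. The remaining clauses are in proposition \ref{properties}.
\end{proof}

An equivariant choice of the shells has the opposite effect.

\begin{proof}[Proof of theorem \ref{main:3}]
Let $C_0$ be basic with the given trace space, let $C=C_0\otimes M_{2^\infty}$, and let $\sigma=\mathrm{id}\otimes\bigotimes\Ad(\operatorname{diag}(1,-1))$. Then $T(C)\cong T(C_0)$, and the fixed point algebra $C^\sigma=C_0\otimes M_{2^\infty}^{\sigma}$ is basic. We carry out the construction of section \ref{s:shell} with $D=C$, $n=1$ and $t\equiv1$.

The automorphism $\sigma$ permutes $J$. If it fixes $j$, it is implemented on $H_j$ by a unitary with scalar square. An eigenvector of this unitary gives a $\sigma$-invariant state $\phi_j\in j$. Any state $\rho$ extending $\phi_j|_{C^\sigma}$ satisfies $(\rho+\rho\circ\sigma)/2=\phi_j$, so $\rho=\phi_j$. Thus $\phi_j$ has a flag in $C^\sigma$. Let $0$ be a fixed class, for instance that of an invariant product state. For all fixed classes choose the flags and the $w_{j,k}$ in $C^\sigma$. On each two-element orbit, make the choices for one class and transport them by $\sigma$ to the other. Then $\sigma$ permutes the $v_j$.

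The algebra $A_t$ is isomorphic to its image in $\cN$, which is generated by $(1-z)C$ and the $(1-z)v_j$. So the normal extension of $\sigma$ to $\cN$ restricts to an automorphism of $A_t$ of order two. Suppose it equals $\Ad w$ with $w\in A_t$, and let $\tau$ be a trace of $A_t$. Let $x_m$ be the flip matrix in the $m$-th factor of $M_{2^\infty}$. The sequence $(x_m)$ is central in $C$, and $C$ is $\|\cdot\|_{2,\tau}$-dense in $A_t$. Hence $\|wx_mw^*-x_m\|_{2,\tau}\to0$. This contradicts $\sigma(x_m)=-x_m$.
\end{proof}

\section{Two obstructions}\label{s:obstr}

The two propositions of this section complete the proof of theorem \ref{main:1}. The first rests on the fact that three unit vectors cannot be pairwise opposite.

\begin{proposition}\label{aleph2}
There is a Choquet simplex $X$ of weight $\aleph_2$ which is not affinely homeomorphic to $T(A)$ for any \cstar-algebra $A$.
\end{proposition}
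\begin{proof}
For a finite set $s\subseteq\omega_2$, let $\Delta_s$ be the finite-dimensional simplex with two kinds of vertices:
\begin{itemize}
\item the injective functions $\sigma$ from a subset of $s$ into $\{-1,1\}$, including the empty function;
\item the three-element subsets of $s$.
\end{itemize}
For $t\subseteq s$ with $|t|\le2$, let $m_t\in\Delta_s$ be the average of the injective functions with domain $t$. For $|t|=3$, let $m_t$ be the vertex $t$. When $s\subseteq s'$, define an affine surjection $\Delta_{s'}\to\Delta_s$ on vertices by
\[
\sigma\mapsto\sigma|_{s},\qquad t\mapsto m_{t\cap s}.
\]
It sends $m_t$ to $m_{t\cap s}$ whenever $|t|\le3$, so these maps form an inverse system. Its limit $X$ is a Choquet simplex, and each $\sigma$ and each $m_t$ defines a point of $X$. The functions which factor through some $\Delta_s$ form a subspace of $\Aff(X)$ that contains the constants and separates points, so they are dense.

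For $i<\omega_2$ let $f_i\in\Aff(X)$ factor through $\Delta_{\{i\}}$, with value $0$ at the empty function and value $\pm1$ at the function $i\mapsto\pm1$. The $f_i$ have norm one and mutual distances at least one. Thus $X$ has weight $\aleph_2$.

Suppose $X=T(A)$. Let $\epsilon=1/20$ and $\delta=(1+\epsilon)^2-1$. By (R3) there are self-adjoint $a_i$, in $A$ or its unitization, with $\|a_i\|\le1+\epsilon$ and $\tau(a_i)=f_i(\tau)$. For $i\ne j$ define $g_{ij}=g_{ji}\in\Aff(X)$ by $g_{ij}(\tau)=\tau(a_ia_j)$. If $\tau(a_i)=1$ and $\tau(a_j)=-1$, then $\tau((a_i-1)^2)\le\delta$ and $\tau((a_j+1)^2)\le\delta$. The Cauchy--Schwarz inequality gives
\[
g_{ij}(\tau)=\tau((a_i-1)(a_j+1))-1\le\delta-1.
\]
Averaging over the two injective functions on $\{i,j\}$, we obtain $g_{ij}(m_{\{i,j\}})\le\delta-1$.

Choose finite sets $s_{ij}=s_{ji}\supseteq\{i,j\}$ such that $g_{ij}$ is within $\epsilon$ of a function factoring through $\Delta_{s_{ij}}$. We now find a free triple, by Kuratowski's argument. Pick $k\in\omega_2\setminus\omega_1$ outside all $s_{ij}$ with $i,j<\omega_1$. Then pick $j\in\omega_1\setminus\omega$ outside all $s_{ik}$ with $i<\omega$. Finally pick $i<\omega$ outside $s_{jk}$. For $t=\{i,j,k\}$ we have $t\cap s_{ij}=\{i,j\}$, and likewise for the other two pairs.

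The points $m_t$ and $m_{\{i,j\}}$ therefore have the same image in $\Delta_{s_{ij}}$, and so $g_{ij}(m_t)\le\delta-1+2\epsilon$. The same bound holds for $g_{ik}$ and $g_{jk}$. The trace $\tau=m_t$ then satisfies
\[
0\le\tau\bigl((a_i+a_j+a_k)^2\bigr)\le3(1+\delta)+6(\delta-1+2\epsilon)<0,
\]
which is absurd.
\end{proof}

\begin{proposition}\label{random}
Assume $(*)$. If $T(A)\cong\Prob(\{-1,1\}^{\omega_1})$, then $A$ has at least $2^{\aleph_1}$ pure states. In particular, $A$ is not a counterexample to Naimark's problem of density $\cc$.
\end{proposition}
\begin{proof}
Let $\tau_y$ be the trace corresponding to $y\in\{-1,1\}^{\omega_1}$. By (R3) there are self-adjoint $a_{i,k}$, for $i<\omega_1$ and $k\in\N$, with $\|a_{i,k}\|\le1+2^{-k}$ and $\tau_y(a_{i,k})=y_i$ for all $y$. Let $B$ be the unital algebra they generate, inside $A$ or its unitization. Its state space $Z$ has weight at most $\aleph_1$.

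Fix $y$ and let $\mu$ be a maximal probability measure on $Z$ with barycentre $\tau_y|_B$. The function $\psi\mapsto1+2^{-k}-y_i\psi(a_{i,k})$ is nonnegative and has integral $2^{-k}$. So for each $i$,
\begin{equation}\label{eq:limit}
\lim_k\psi(a_{i,k})=y_i
\end{equation}
for $\mu$-almost every $\psi$. For a continuous real function $h$ on $Z$, let $\hat h$ be its upper envelope. Maximality implies that $\{\hat h=h\}$ is conull, and a point lying in all these sets is extreme \cite[\S I.4]{Alf}. Since $h\mapsto\hat h$ is contractive, a dense family of at most $\aleph_1$ functions $h$ suffices. By $(*)$ there is a pure state $\psi_y$ of $B$ satisfying \eqref{eq:limit} for every $i$.

The $\psi_y$ are distinct, and they extend to pure states. Unitization adds only one pure state, so $A$ has at least $2^{\aleph_1}>\cc$ of them. On the other hand, the pure states of a counterexample of density $\cc$ are vector states on one Hilbert space of cardinality $\cc$.
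\end{proof}

\section{Conclusions and final remarks}\label{s:final}

For counterexamples of minimal density, theorem \ref{main:1} determines the status of the assertion that all simplexes of a given weight occur as trace spaces. It is provable for countable weight, independent for weight $\aleph_1$, and refutable for weight $\aleph_2$. The refutation does not depend on the density. The independence proof does, and we have not settled the following.

\begin{question}
Is it provable in \ZFC{} that every Choquet simplex of weight $\aleph_1$ is the trace space of a counterexample to Naimark's problem, if the density is unrestricted?
\end{question}

A positive answer would need pure states without flags. Indeed, let $A$ be simple and unital with a trace $\tau$, and suppose that all its pure states have flags. A state with flag $(q_k)$ is the weak* limit of the states $\tau(q_k\,\cdot\,)/\tau(q_k)$. On a subalgebra $B$ of density at most $\aleph_1$, these restrict to normal states of $\pi_\tau(B)''$, of which there are at most $\cc$. Hence $B$ has at most $\cc$ pure states. By the proof of proposition \ref{random}, under $(*)$ no such $A$, of any density, has trace space $\Prob(\{-1,1\}^{\omega_1})$.

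Proposition \ref{aleph2} also raises a question unrelated to Naimark's problem: which nonmetrizable Choquet simplexes are trace spaces of \cstar-algebras?

\begin{thebibliography}{EHS80}

\bibitem[AW04]{AW} C. Akemann and N. Weaver, \emph{Consistency of a counterexample to Naimark's problem}, Proc. Natl. Acad. Sci. USA \textbf{101} (2004), 7522--7525.

\bibitem[Alf71]{Alf} E. M. Alfsen, \emph{Compact convex sets and boundary integrals}, Springer, 1971.

\bibitem[Bla80]{Bla} B. Blackadar, \emph{Traces on simple AF \cstar-algebras}, J. Funct. Anal. \textbf{38} (1980), 156--168.

\bibitem[CF23]{CF} D. Calder\'on and I. Farah, \emph{Can you take Akemann--Weaver's $\diamondsuit_{\aleph_1}$ away?}, J. Funct. Anal. \textbf{285} (2023); arXiv:2006.06886.

\bibitem[CE77]{CE} M.-D. Choi and E. G. Effros, \emph{Nuclear \cstar-algebras and injectivity: the general case}, Indiana Univ. Math. J. \textbf{26} (1977), 443--446.

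\bibitem[CP79]{CP} J. Cuntz and G. K. Pedersen, \emph{Equivalence and traces on \cstar-algebras}, J. Funct. Anal. \textbf{33} (1979), 135--164.

\bibitem[EHS80]{EHS} E. G. Effros, D. E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980), 385--407.

\bibitem[Ell76]{Ell} G. A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra \textbf{38} (1976), 29--44.

\bibitem[FH17]{FH} I. Farah and I. Hirshberg, \emph{Simple nuclear \cstar-algebras not isomorphic to their opposites}, Proc. Natl. Acad. Sci. USA \textbf{114} (2017), 6244--6249.

\bibitem[Fre08]{Fre} D. H. Fremlin, \emph{Measure theory, Vol. 5: Set-theoretic measure theory}, Torres Fremlin, 2008.

\bibitem[Gli61]{Gli} J. Glimm, \emph{Type I \cstar-algebras}, Ann. of Math. \textbf{73} (1961), 572--612.

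\bibitem[Goo86]{Goo} K. R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Amer. Math. Soc., 1986.

\bibitem[Goo92]{Goo2} K. R. Goodearl, \emph{Notes on a class of simple \cstar-algebras with real rank zero}, Publ. Mat. \textbf{36} (1992), 637--654.

\bibitem[KR67]{KR} R. V. Kadison and J. R. Ringrose, \emph{Derivations and automorphisms of operator algebras}, Comm. Math. Phys. \textbf{4} (1967), 32--63.

\bibitem[Ope26]{OAI} OpenAI, \emph{A counterexample to Naimark's problem in ZFC}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Sak68]{Sak} S. Sakai, \emph{Derivations of simple \cstar-algebras}, J. Funct. Anal. \textbf{2} (1968), 202--206.

\bibitem[Tan26]{Tan} R. Tanaka, \emph{A separably representable counterexample to Naimark's problem in ZFC}, arXiv:2609.26930 (2026).

\bibitem[Vac18]{Vac} A. Vaccaro, \emph{Trace spaces of counterexamples to Naimark's problem}, J. Funct. Anal. \textbf{275} (2018), 2794--2816; corrected version at arXiv:1711.05845.

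\bibitem[Weh98]{Weh} F. Wehrung, \emph{Non-measurability properties of interpolation vector spaces}, Israel J. Math. \textbf{103} (1998), 177--206.

\end{thebibliography}

\end{document}
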